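\documentclass[a4paper,oneside,reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\abf}{\boldsymbol{a}}
\newcommand{\Bez}{\operatorname{Bez}}

\begin{document}
\title[Lee models with a rational $S$-matrix]{Quantum KP equation and integrable Lee models with an arbitrary rational $S$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum KP model of Kozlowski, Sklyanin and Torrielli has the $S$-matrix $-P(\ri u)/P(-\ri u)$ with a special cubic $P$. They checked its Bethe Ansatz for total mass $M\le8$. We show that every real polynomial $P$ defines a unique minimal Galilei-invariant model of splitting and merging particles whose Bethe Ansatz is consistent for all $M$, and we give a criterion for its metric to be positive. If the zeroes of $P$ lie in the open left half-plane, the metric is positive, the Hamiltonian is essentially self-adjoint, and the Bethe functions are orthogonal and complete. The species are then counted by the Donaldson--Thomas invariants of the quiver with $\deg P$ loops. The KP model is recovered for all $M$ and is characterised by its species of masses 2 and 3.
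\end{abstract}
\maketitle

\section{Introduction}

The quantum Kadomtsev--Petviashvili (KP) Hamiltonian
\begin{multline}\label{KP}
\mathbf H_2=\sum_{m\ge1}\int\rd x\,\Psi_m^\dagger\Bigl(-\frac{\dd_x^2}{m}+\gamma m^3\Bigr)\Psi_m\\
+\beta\sum_{a,b\ge1}\sqrt{ab(a+b)}\int\rd x\,\bigl(\Psi^\dagger_{a+b}\Psi_a\Psi_b+\text{h.c.}\bigr)
\end{multline}
describes bosons of masses $1,2,\ldots$ which split and merge on a line. Kozlowski, Sklyanin and Torrielli \cite{KST} obtained it by quantising the KP equation on a cylinder. They found that two unit masses scatter with the coefficient
\begin{equation}\label{S}
S(u)=-\frac{P(\ri u)}{P(-\ri u)},
\end{equation}
where $P(v)=v^3+12\gamma v-4\beta^2$. They proposed a Bethe Ansatz and confirmed it by computer algebra for total mass $M\le8$. They also asked which field theories correspond to other cubics and to polynomials of higher degree. The Bethe equations for general $P$ had been studied in \cite{KS} with no model behind them. The recent paper \cite{PT} stays with \eqref{KP}, and treats the next conserved charge and the two-body problem in finite volume.

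Our purpose is to construct the model for every real $P$, and its Bethe eigenfunctions for every $M$. One reservation is needed from the start: as in the original Lee model \cite{Lee}, some values of the parameters force states of negative norm (ghosts). We therefore allow an indefinite metric and then decide when it is positive.

In Section \ref{sec:models}, we define the class of models by boundary conditions. In Section \ref{sec:BA}, we reduce the Bethe Ansatz to a recurrence for a sequence of Hermitian kernels and state the main results. Theorem \ref{th:all} gives existence, uniqueness and the criterion for ghosts. Theorem \ref{th:stable} gives self-adjointness, completeness and the number of species when $P$ is \emph{stable}, that is, has all its zeroes in $\operatorname{Re}v<0$.

In Section \ref{sec:23}, we work out the masses 2 and 3. In Section \ref{sec:Pl}, we prove a Plancherel formula for stable $P$ before any Hamiltonian is known. In Section \ref{sec:gen}, we deduce the Hamiltonian from this formula and continue it to all $P$. In Section \ref{sec:KP}, we locate the KP model in the family, which yields Conjectures 1--4 of \cite{KST} as a special case, and we prove its characterisation. Section \ref{sec:disc} lists what is left open. Two algebraic computations are placed in the appendices.

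\section{Contact models}\label{sec:models}

Consider species $a$ with masses $m_a\in\{1,2,\ldots\}$ and signs $\eta_a=\pm1$. There are finitely many species of each mass, and exactly one of mass 1, for which $\eta=1$. The model is \emph{ghost-free} if all $\eta_a=1$. Fix $\eps=\pm1$ and put $\eps_{ab}=\eps^{m_am_b}$. For $\eps=1$ all particles are bosons, and for $\eps=-1$ those of odd mass are fermions.

A vector $f$ of the mass-$M$ sector $\Fcal_M$ is a collection of functions $f_{\abf}$ on the alcoves $x_1<\ldots<x_N$, one for each sequence $\abf=(a_1,\ldots,a_N)$ of total mass $M$. The metric is
\[
(f,g)=\sum_{\abf}\eta_{a_1}\cdots\eta_{a_N}\int\overline{f_{\abf}}\,g_{\abf}\,\rd x .
\]

Fix a point $x$ and some spectator particles on either side of it. Let $f_c$ be the value of $f$ with a particle $c$ at $x$. Let $f_{ab}$ be its value with $a$ at $x-0$ and $b$ at $x+0$, and let $\dot f_{ab}$ be the value of $(m_b^{-1}\dd_{x_b}-m_a^{-1}\dd_{x_a})f$ there. For any array write $X^\pm_{ab}=\frac12(X_{ab}\pm\eps_{ab}X_{ba})$, and set
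\begin{equation}\label{xirho}
\xi_c(f)=f_c,\qquad \xi_{ab}(f)=f^+_{ab}+\dot f^-_{ab},\qquad \rho_{ab}(f)=\dot f^+_{ab}-f^-_{ab}.
\end{equation}
Free particles obey $\rho_{ab}=0$. A \emph{channel} $\alpha$ of mass $m$ is either a species $c$ of mass $m$ or an ordered pair $ab$ of total mass $m$. We put $\eta_{ab}=\eta_a\eta_b$.

A \emph{contact model} is given by a matrix $\Gamma$ on the channels of each mass, such that $\eta_\alpha\Gamma_{\alpha\alpha'}$ is Hermitian. We impose
\begin{equation}\label{bc}
\rho_\alpha(f)=\sum_{\alpha'}\Gamma_{\alpha\alpha'}\,\xi_{\alpha'}(f).
\end{equation}
For $\alpha=ab$ this is a boundary condition, of the interior-boundary type \cite{TT}. For $\alpha=c$ it defines $\rho_c(f)$. The Hamiltonian is
\begin{equation}\label{H}
(Hf)_{\abf}=\sum_{k=1}^N\Bigl(-\frac1{m_{a_k}}\dd_{x_k}^2f_{\abf}+\rho_{a_k}(f)\Bigr),
\end{equation}
where in the $k$-th term the other particles are spectators. Its domain $\mathcal D$ consists of the vectors whose components are restrictions of Schwartz functions and obey the boundary conditions. Subtracting a multiple of the total mass, we take $\Gamma=0$ in mass 1.

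The model is local and Galilei-invariant. Formally its interaction density is $\sum\eta_\alpha\Gamma_{\alpha\alpha'}\Xi_\alpha^\dagger\Xi_{\alpha'}$, where $\Xi_c=\Psi_c$, and $\Xi_{ab}$ is the sum of $\Psi_a\Psi_b$ and its relative derivative. The bulk and jump equations derived for \eqref{KP} in \cite[Section 6]{KST} say that $\mathbf H_2-\gamma M$ is the ghost-free contact model with $\eps=1$, one species of each mass, and
\begin{equation}\label{GammaKP}
\Gamma_{m,m}=\gamma(m^3-m),\qquad\Gamma_{m,ab}=\Gamma_{ab,m}=\beta\sqrt{abm},\qquad\Gamma_{ab,a'b'}=0 .
\end{equation}

Integration by parts in \eqref{H} produces $\overline{f_{ab}}\,\dot g_{ab}-\overline{\dot f_{ab}}\,g_{ab}$ on each wall. Arrays of types $+$ and $-$ are orthogonal, so we obtain Green's formula
\begin{equation}\label{green}
(f,Hg)-(Hf,g)=\sum_m\int\sum_{\alpha\text{ of mass }m}\eta_\alpha\Bigl(\overline{\xi_\alpha(f)}\,\rho_\alpha(g)-\overline{\rho_\alpha(f)}\,\xi_\alpha(g)\Bigr).
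\end{equation}
Here $\int$ runs over $x$ and over the spectators, taken with their signs $\eta$. The formula does not use \eqref{bc}: it holds whatever functions $\rho_c$ are put into \eqref{H}. Combined with \eqref{bc}, it shows that $H$ is symmetric on $\mathcal D$.

\section{Bethe Ansatz}\label{sec:BA}

Let $P$ be real and monic of degree $d\ge1$, and take $\eps=(-1)^{d-1}$. For a subset $I\subset\{1,\ldots,M\}$ with complement $\bar I$ put
\[
\zeta(v)=\frac{P(v)}v,\qquad \zeta_I(v)=\prod_{i\in I,\,j\in\bar I}\zeta(v_j-v_i),\qquad Z(v)=\prod_{i<j}\zeta(v_j-v_i).
\]
The shuffle product \cite{FO} of symmetric functions of $k$ and $M-k$ variables is
\[
(F*E)(v)=\sum_{|I|=k}F(v_I)\,E(v_{\bar I})\,\zeta_I(v).
\]
It is associative. The poles cancel by symmetry, so the spaces $A_M$ of symmetric polynomials in $M$ variables form an algebra $A$. On functions of $m$ variables we use the multipliers
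\[
p=\frac1m\sum v_i,\qquad q=\sum v_i^2-mp^2 .
\]

Choose $J_a\in A_{m_a}$ for each species, with $J_1=1$ in mass 1, and set
\begin{equation}\label{Phi}
\Phi_{\abf}(x;v)=\bigl(J_{a_1}\re^{m_{a_1}px_1}\bigr)*\cdots*\bigl(J_{a_N}\re^{m_{a_N}px_N}\bigr).
\end{equation}
The component $\Phi_{1\ldots1}$ is the symmetrisation of $Z(v)\re^{v\cdot x}$. It is thus the Bethe function with momenta $u_j=-\ri v_j$ and $S$-matrix \eqref{S}. Formula \eqref{Phi} is the factorised Ansatz of \cite[Conjectures 1--3]{KST}, divided by the Vandermonde determinant and written for several species.

We say that a contact model \emph{realises} $P$ if, for some choice of the $J_a$, the function $\Phi$ obeys the boundary conditions and $H\Phi=-\sum v_j^2\,\Phi$ for all $M$ and $v$. The realisation is \emph{minimal} if the $J_a$ are linearly independent.

Put $J_{ab}=J_a*J_b$ and $\dot J_{ab}=J_a*(pJ_b)-(pJ_a)*J_b$. Define $\xi_\alpha(J)$ and $\rho_{ab}(J)$ by \eqref{xirho}, and let $\rho_c(J)=-qJ_c$.

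\begin{lemma}\label{lem:red}
A contact model realises $P$ with given $J_a$ if and only if
\begin{equation}\label{alg}
\rho_\alpha(J)=\sum_{\alpha'}\Gamma_{\alpha\alpha'}\,\xi_{\alpha'}(J)\qquad\text{for all channels }\alpha .
\end{equation}
\end{lemma}

\begin{proof}
By associativity, the boundary data of $\Phi$ are obtained by inserting $\xi_\alpha(J)\re^{mpx}$ or $\rho_{ab}(J)\re^{mpx}$ between the factors of the spectators. Multiplication by $-\sum v_j^2$ is a derivation of $*$, and it acts on $J_c\re^{mpx}$ as $-m^{-1}\dd_x^2-q$. Hence \eqref{alg} is sufficient. Taking no spectators shows that it is necessary.
\end{proof}

The couplings can be eliminated from \eqref{alg}. Write $F^\sharp(v)=\overline{F(-\bar v)}$, which is complex conjugation for real momenta. For any family $(\eta_a,J_a)$ consider the following sums over the species, respectively the channels, of mass $m$:
\begin{align}
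G_m(v,w)&=\sum_a\eta_aJ_a^\sharp(v)J_a(w),\label{G}\\
B_m(v,w)&=\sum_\alpha\eta_\alpha\bigl(\xi_\alpha^\sharp(v)\rho_\alpha(w)-\rho_\alpha^\sharp(v)\xi_\alpha(w)\bigr).\notag
\end{align}
Since $\eta\Gamma$ is Hermitian, \eqref{alg} implies $B_m=0$. The one-particle channels contribute $(q(v)-q(w))G_m$ to $B_m$. The pairs contribute
\[
\sum_{ab}\eta_{ab}\bigl(J_{ab}^\sharp(v)\dot J_{ab}(w)-\dot J^\sharp_{ab}(v)J_{ab}(w)\bigr).
\]
With $\delta_I(v)=p(v_{\bar I})-p(v_I)$, the equation $B_m=0$ therefore reads
\begin{multline}\label{rec}
\bigl(q(w)-q(v)\bigr)G_m(v,w)=\sum_{k=1}^{m-1}\ \sum_{|I|=|I'|=k}\bigl(\delta_I(v)+\delta_{I'}(w)\bigr)\,\zeta_I(-v)\,\zeta_{I'}(w)\\
\times G_k(v_I,w_{I'})\,G_{m-k}(v_{\bar I},w_{\bar I'}).
\end{multline}
Together with $G_1=1$, this defines rational functions $G_m$ that depend on $P$ alone. The difficulty is to show that the division by $q(w)-q(v)$ is exact at every step.

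For a Hermitian polynomial kernel $G$, let $n_\pm(G)$ be the numbers of signs $\pm$ in a representation \eqref{G} with linearly independent $J_a$. Let
\begin{equation}\label{DT}
\mathrm{DT}^{(d)}_m=\frac1{m^2}\sum_{k\mid m}\mu(m/k)\,(-1)^{(d-1)(m-k)}\binom{dk-1}{k-1},
\end{equation}
where $\mu$ is the M\"obius function. These are the Donaldson--Thomas invariants of the $d$-loop quiver \cite{KoS,Re}.

\begin{theorem}\label{th:all}
Let $P$ be any real monic polynomial of degree $d\ge1$.
\begin{enumerate}
\item Every $G_m$ defined by \eqref{rec} is a Hermitian polynomial kernel of rank at most $\mathrm{DT}_m^{(d)}$. Equality holds for $P$ outside a proper algebraic subset.
\item $P$ has a minimal realisation by a contact model. It is unique up to linear changes of species that preserve the masses and the metric. It has $n_\pm(G_m)$ species of mass $m$ and sign $\pm$, and its quartic terms contain no derivatives.
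\item Any realisation has at least $n_\pm(G_m)$ such species. In particular, $P$ has a ghost-free realisation if and only if $n_-(G_m)=0$ for all $m$.
\end{enumerate}
\end{theorem}

For stable $P$, let $\Hcal_M$ be the space of symmetric functions of $v=\ri u$, $u\in\mathbb R^M$, that are square integrable for the measure
\[
\rd\nu=\frac1{M!}\prod_{j<k}\frac{(u_k-u_j)^2}{|P(\ri u_k-\ri u_j)|^2}\,\frac{\rd u}{(2\pi)^M}=\frac{\rd u}{M!\,(2\pi)^M|Z|^2}.
\]

\begin{theorem}\label{th:stable}
If $P$ is stable, its minimal model is ghost-free and has exactly $\mathrm{DT}^{(d)}_m$ species of mass $m$. For every $M$, the operator $H$ is essentially self-adjoint on $\mathcal D$. The map $F\mapsto\int F\,\Phi\,\rd\nu$ extends to a unitary operator from $\Hcal_M$ onto $\Fcal_M$, which carries multiplication by $\sum u_j^2$ into the closure of $H$.
\end{theorem}

For $d=1$ there is a single species, and one recovers the known completeness for the repulsive Lieb--Liniger gas \cite{LL,Ga,HO}. The numbers of species are $1,1,1,2,5,\ldots$ for $d=2$ and $1,1,3,10,40,\ldots$ for $d=3$.

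The $J_a$ will be found in the following spaces. Let $R_m$ be spanned by the products
\begin{equation}\label{slim}
\prod_{1\le i<j\le m}(v_j-v_i)^{n_{ij}},\qquad0\le n_{ij}\le d-1,
\end{equation}
in which the pairs with $n_{ij}<d-1$ form a connected graph on $\{1,\ldots,m\}$. Put $K_m=R_m\cap A_m$ and $K=\bigoplus_{m\ge1}K_m$. These spaces depend on $d$ only and consist of translation-invariant polynomials.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item $\dim K_m=\mathrm{DT}^{(d)}_m$.
\item If $J_a\in K_{m_a}$ are linearly independent, then $J^-_{ab}\in K$, and the $\xi_{ab}(J)$ are linearly independent modulo $K$.
\item Let $P$ be stable and $F\in A_m$ be translation-invariant. If $F/Z$ is square integrable over the real momenta with $\sum u_j=0$, then $F\in K_m$.
\end{enumerate}
\end{lemma}

Part (1) is due to Reineke, Rhoades and Tewari \cite{RRT}, building on Efimov \cite{Ef}. Part (2) is a form of the Poincar\'e--Birkhoff--Witt theorem of Davison and Meinhardt \cite{DM}. Appendix \ref{app:K} proves the lemma in the form we need.

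\section{Solution in the sectors $M=2$ and $M=3$}\label{sec:23}

The Bezoutian of two polynomials is
\[
\Bez(\varphi,\omega)(x,y)=\frac{\varphi(x)\omega(y)-\omega(x)\varphi(y)}{y-x}.
\]
Its rank is $\max(\deg\varphi,\deg\omega)-\deg\gcd(\varphi,\omega)$, see \cite{KN}.

Write $P(s)=P_0(s^2)+sP_1(s^2)$, and let $s=v_2-v_1$, $t=w_2-w_1$. Then $q=s^2/2$, $J_{11}=2P_1(s^2)$ and $\dot J_{11}=2P_0(s^2)$, so that
\begin{equation}\label{G2}
G_2=8\Bez(P_1,P_0)(s^2,t^2).
\end{equation}
In mass 2, the positivity asserted by Theorem \ref{th:stable} is thus the classical positivity of the Bezoutian of a stable polynomial.

Now let $P=v^3+c_1v^2+c_2v+c_3$ and $g=c_1c_2-c_3$. Then $G_2=8g$. For $g>0$ take $J_2=-\sqrt{8g}$. Equation \eqref{alg} gives
\[
\Gamma_{2,2}=c_2/2,\qquad\Gamma_{2,11}=\Gamma_{11,2}=\sqrt{g/2},\qquad\Gamma_{11,11}=c_1 .
\]
These are the couplings of atoms with a $\delta$-interaction and a Feshbach molecule.

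In mass 3 put $n=q/2$ and $\tau=\prod(v_i-p)$. By translation invariance we may compute at $p=0$. With $T_i=\prod_{j\ne i}\zeta(v_i-v_j)$ one has $J_{21}=J_2\sum T_i$ and $\dot J_{21}=\frac32J_2\sum v_iT_i$. The two differences in $T_i$ have sum $3v_i$ and product $3v_i^2-n$. Expanding, we get
\[
J_{21}/J_2=\varphi(n)+27c_1\tau,\qquad \dot J_{21}/J_2=\omega(n)+\tfrac{27}2(3n+c_2+c_1^2)\tau,
\]
where
\begin{align*}
\varphi(n)&=9n^2+3(4c_2+c_1^2)n+3(c_2^2+c_1c_3),\\
\omega(n)&=18c_1n^2+\tfrac92(2c_1c_2+3c_3)n+\tfrac92c_2c_3 .
\end{align*}
Changing the sign of $\tau$ gives $J_{12}$ and $\dot J_{12}$. Hence
\begin{equation}\label{G3}
G_3=8g\Bigl[\Bez(\varphi,\omega)\bigl(n(v),n(w)\bigr)+\tfrac12\,3^7c_1\,\tau^\sharp(v)\tau(w)\Bigr].
\end{equation}
This never vanishes for $g\neq0$, so particles of mass 3 cannot be avoided. This agrees with the non-integrability of the gas of atoms and diatomic molecules alone, found in \cite{YBO}.

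\section{Plancherel formula for stable $P$}\label{sec:Pl}

Throughout this section $P$ is stable. We show that the space $\Hcal=\bigoplus\Hcal_M$, with $\Hcal_0=\mathbb C$, can be cut at any point of the line. It is a general principle, going back to Araki and Woods \cite{AW}, that such factorisations lead to Fock spaces. Our proof is direct and uses supports of Fourier transforms, a device familiar from the $\delta$-gas \cite{HO}.

For $F\in\Hcal_M$ define $\check F\in L^2(\mathbb R^M)$ by $F/Z=\int\check F(y)\re^{v\cdot y}\rd y$. The function
\[
\theta(v)=\frac{\zeta(-v)}{\zeta(v)}=-\frac{P(-v)}{P(v)}
\]
has modulus 1 on the imaginary axis. By stability, it is the Laplace transform of a finite measure on $[0,\infty)$. In the variables $y$, multiplication by $\theta(v_i-v_j)$ is therefore a superposition of shifts that \emph{lower $y_i$ and raise $y_j$ by the same amount}.

The definition of $*$ gives
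\begin{equation}\label{prod}
\frac{F*E}Z(v)=\sum_I\frac FZ(v_I)\,\frac EZ(v_{\bar I})\prod_{i\in I,\ j\in\bar I,\ i>j}\theta(v_i-v_j).
\end{equation}
So $*$ is a bounded map $\Hcal_k\otimes\Hcal_l\to\Hcal_{k+l}$. By symmetry, all its terms have the same scalar product with any $Y\in\Hcal_{k+l}$, whence
\begin{equation}\label{adj}
\langle F*E,Y\rangle=\frac1{k!\,l!}\int\overline{\check F\otimes\check E}\;\check Y\,\rd y .
\end{equation}

For $t\in\mathbb R$ define closed subspaces of $\Hcal_M$ by conditions on the support of $\check F$, imposed for all $k=1,\ldots,M$:
\[
\Hcal_M^{>t}:\ \ y_1+\ldots+y_k\ge kt,\qquad\quad\Hcal_M^{<t}:\ \ y_{M-k+1}+\ldots+y_M\le kt .
\]
Both $\Hcal^{>t}$ and $\Hcal^{<t}$ are closed under $*$. Indeed, an initial or final segment of $\{1,\ldots,M\}$ meets $I$ and $\bar I$ in segments of the same kind, and the shifts in \eqref{prod} can only raise initial sums and lower final sums.

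\begin{lemma}\label{lem:cut}
For all $t$ and $M$, the product $*$ is a unitary map
\[
\bigoplus_{k=0}^M\Hcal_k^{<t}\otimes\Hcal_{M-k}^{>t}\longrightarrow\Hcal_M .
\]
\end{lemma}

\begin{proof}
Multiplying by $\re^{-t\sum v_j}$, we may take $t=0$ and drop it from the notation.

\emph{Isometry.} Let $F,F'\in\Hcal^<$ and $E,E'\in\Hcal^>$. Expand $\langle F'*E',F*E\rangle$ over the sets $I'$ and $I$ of the variables of $F'$ and $F$. The measure $\nu$ is symmetric. In a given term we may therefore relabel the variables so that
\[
I_1=I\cap I',\qquad I_2=I'\setminus I,\qquad I_3=I\setminus I',\qquad I_4=\bar I\cap\bar I'
\]
are consecutive blocks. By \eqref{prod}, the term is $1/M!$ times the scalar product of $\check F'(y_{I_1},y_{I_2})\check E'(y_{I_3},y_{I_4})$ with a superposition of shifts of $\check F(y_{I_1},y_{I_3})\check E(y_{I_2},y_{I_4})$. The shifts raise the variables in $I_2$ and lower those in $I_3$.

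On the support of the first function, $\sum_{I_2}y_i\le0\le\sum_{I_3}y_i$. On the support of the second, both inequalities are reversed. So the term vanishes unless $I=I'$. The terms with $I=I'$ add up to $\langle F',F\rangle\langle E',E\rangle$.

\emph{Surjectivity.} We use induction on $M$. Let $V$ be the range, which is closed. For $j\ge1$ it contains $\Hcal_j^<*\Hcal_{M-j}$, by the induction hypothesis for $M-j$ and because $\Hcal^<$ is an algebra. For $0<k<M$, the induction hypothesis says that the orthogonal complement of $\Hcal_k^>$ is spanned by the spaces $\Hcal_j^<*\Hcal^>_{k-j}$ with $j\ge1$. Hence $V$ contains $(\Hcal_k^>)^\perp*\Hcal_{M-k}$.

Let $Y\perp V$. The function $Y/\zeta_{\{1,\ldots,k\}}$ is symmetric in the first $k$ and in the last $M-k$ variables, so $\check Y\in\check\Hcal_k\otimes\check\Hcal_{M-k}$. By \eqref{adj}, it lies in $\check\Hcal_k^>\otimes\check\Hcal_{M-k}$. Thus $y_1+\ldots+y_k\ge0$ on the support of $\check Y$ for all $k<M$.

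Split $\check Y$ into two parts according to the sign of $y_1+\ldots+y_M$. This operation preserves $\Hcal_M$, since $Z$ is translation-invariant. The part with positive sum lies in $\Hcal^>_M$. On the other part every final sum, being the total sum minus an initial sum, is non-positive, so this part lies in $\Hcal_M^<$. Therefore $Y\in V$, and $Y=0$.
\end{proof}

Separating the centre of mass $\bar y=\frac1m\sum y_j$, we have $\Hcal_m=L^2(\mathbb R)\otimes\Hcal_m^0$. Here $\Hcal^0_m$ consists of translation-invariant symmetric functions, with the norm
\begin{equation}\label{norm}
\|J\|^2=\int|J|^2\,2\pi\delta\Bigl(\sum u_j\Bigr)\rd\nu ,
\end{equation}
and $\phi\otimes J$ corresponds to $\int\phi(x)J\re^{mpx}\rd x$. The next lemma identifies the states that cannot be cut.

\begin{lemma}\label{lem:one}
A function $F\in\Hcal_m$ lies in $L^2(\mathbb R)\otimes K_m$ if and only if $y_1+\ldots+y_k\ge k\bar y$ on the support of $\check F$ for all $k$. Moreover, $K_m\subset\Hcal_m^0$.
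\end{lemma}

\begin{proof}
The condition concerns only the factor $J\in\Hcal_m^0$. It says that $\check J$, a function on the hyperplane $\sum y_j=0$, is supported in the cone $C$ where all initial sums are non-negative.

Let $J\in K_m$. By \eqref{slim}, $J/Z$ is a linear combination of products of the functions $s^{n_{ij}+1}/P(s)$ at $s=v_j-v_i$, $i<j$. Each is the Laplace transform of a finite measure on $[0,\infty)$, so $\check J$ is supported in $C$. All these factors are bounded, and those on the edges of some spanning tree are square integrable. The differences along a tree are coordinates on $\sum u_j=0$, so $J\in\Hcal_m^0$.

Conversely, let $\check J$ be supported in $C$. The tempered function
\[
J\prod_{i<j}(v_j-v_i)=\frac JZ\prod_{i<j}P(v_j-v_i)
\]
also has its Fourier transform supported in $C$. It is antisymmetric, and reversing the order of the variables takes $C$ to $-C$. So the support lies in $C\cap(-C)=\{0\}$, and the function is an antisymmetric polynomial. Hence $J$ is a polynomial, and Lemma \ref{lem:K}(3) applies.
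\end{proof}

\begin{prop}\label{prop:Pl}
Let the $J_a$ of mass $m$ form an orthonormal basis of $K_m$ for the norm \eqref{norm}, and let all $\eta_a=1$. Then
\[
Uf=\sum_{\abf}\int f_{\abf}(x)\,\Phi_{\abf}(x;\cdot)\,\rd x
\]
extends from vectors of bounded support to a unitary map $\Fcal_M\to\Hcal_M$.
\end{prop}

\begin{proof}
On one-particle states $U$ is isometric by \eqref{norm}. By Lemma \ref{lem:one}, it sends those located in $x>t$ into $\Hcal^{>t}$ and those located in $x<t$ into $\Hcal^{<t}$.

Consider the states whose only non-zero component is the indicator function of a product of distinct intervals of a dyadic grid. They span a dense subspace, and $U$ maps each of them to an ordered product of one-particle images. Take two such states on a common grid and apply Lemma \ref{lem:cut} at the successive grid points. The scalar product of their images splits into one factor for each interval, with at most one particle on either side. Hence $U$ is isometric. It sends all states located in $x>t$ or $x<t$ into the algebras $\Hcal^{>t}$ or $\Hcal^{<t}$.

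Suppose $U$ is onto in masses below $M$. There it maps the decomposition of $\Fcal$ by the mass to the left of $t$ into the decomposition of Lemma \ref{lem:cut}, and so maps each summand onto the corresponding one. Its range in mass $M$ therefore contains $\Hcal_k^{<t}*\Hcal_{M-k}^{>t}$ for $0<k<M$ and all $t$.

If $F$ is orthogonal to the range, Lemma \ref{lem:cut} gives $F\in\Hcal_M^{<t}\oplus\Hcal_M^{>t}$ for every $t$. On the support of $\check F$, the inequality $\bar y>t$ then implies $y_1+\ldots+y_k\ge kt$ for all $k$. Letting $t$ run over the rationals, we obtain the condition of Lemma \ref{lem:one}. So $F$ is the image of a one-particle state, and $F=0$.
\end{proof}

Taking the adjoint and conjugating, we see that $F\mapsto\int F\,\Phi\,\rd\nu$ is unitary too.

\section{Solution in generic sector}\label{sec:gen}

\begin{prop}\label{prop:B}
For stable $P$ and the family $J_a$ of Proposition \ref{prop:Pl}, one has $B_m=0$ for all $m$.
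\end{prop}

\begin{proof}
Call $f=\int F\,\Phi\,\rd\nu$ a \emph{wave packet} if $F$ is symmetric, smooth and compactly supported. The density of $\nu$ is smooth and cancels the poles of the individual terms of $\Phi$. So the components of $f$ are restrictions of Schwartz functions.

Define $\rho_c(f)$ by replacing $J_c$ with $-qJ_c$ under the integral, and define $Hf$ by \eqref{H}. As in Lemma \ref{lem:red}, $Hf$ is the wave packet of $\sum u_j^2\,F$. By unitarity, the left-hand side of \eqref{green} vanishes for any two wave packets.

The data $\xi_\alpha(f)$, $\rho_\alpha(f)$ are the images of $\xi_\alpha(J)$, $\rho_\alpha(J)$ under one linear map: insertion between the spectators, followed by integration. So the mass-$m$ term of \eqref{green} is a linear image of $B_m$. Suppose $B_m=0$ for $m<M$. In $\Fcal_M$ only the term without spectators remains, and
\[
\iint\overline{F(\ri u)}\,F'(\ri u')\,B_M(\ri u,\ri u')\,\delta\Bigl(\sum u_j-\sum u_j'\Bigr)\rd\nu(u)\,\rd\nu(u')=0
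\]
for all $F,F'$. The polynomial $B_M$ is symmetric in each set of variables, so it vanishes when $\sum u_j=\sum u_j'$. It is also invariant under translations of $u$ alone. Hence $B_M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
(1) For stable $P$, Proposition \ref{prop:B} shows that the solution of \eqref{rec} lies in $K_m^\sharp\otimes K_m$ and is positive definite there. Stable polynomials form a non-empty open set in the space $\mathbb R^d$ of coefficients.

We claim that $G_m\in K_m^\sharp\otimes K_m$ for all $P$, with polynomial dependence on the coefficients. Assume this below $m$, where $m\ge2$. The right-hand side of \eqref{rec} is then a polynomial in $v$, $w$ and the coefficients, because it is made of shuffle products. For stable $P$ it lies in the space $(q(w)-q(v))\,K_m^\sharp\otimes K_m$, which does not depend on $P$. It therefore lies there for all $P$, and the claim follows. Hermiticity extends in the same way. The determinant of $G_m$ in a basis of $K_m$ is a non-zero polynomial in the coefficients, and Lemma \ref{lem:K}(1) gives the assertions about the rank.

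(2) Write $G_m$ in the form \eqref{G} with linearly independent $J_a\in K_m$. For this family \eqref{rec} says
\[
\sum_\alpha\eta_\alpha\,\xi_\alpha^\sharp\otimes\rho_\alpha=\sum_\alpha\eta_\alpha\,\rho_\alpha^\sharp\otimes\xi_\alpha .
\]
By Lemma \ref{lem:K}(2), the $\xi_\alpha$ are linearly independent. Applying dual functionals to the first factor, we see that each $\rho_\alpha$ lies in their span. So \eqref{alg} holds with a unique $\Gamma$. Substituting it back gives $\eta_\alpha\Gamma_{\alpha\alpha'}=\eta_{\alpha'}\overline{\Gamma_{\alpha'\alpha}}$. By Lemma \ref{lem:red}, this contact model realises $P$.

Since $\rho^-_{ab}=-J^-_{ab}\in K$, its expansion contains no $\xi_{a'b'}$. By Hermiticity, the block of $\Gamma$ between pairs therefore involves arrays of type $+$ only. This means that the quartic terms have no derivatives.

In any realisation, the kernels \eqref{G} obey \eqref{rec} and so equal $G_m$. In a minimal one the $J_a$ form a basis of the range of $G_m$. Two such bases differ by a matrix preserving $\eta$, and they determine $\Gamma$.

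(3) A Hermitian form written with $r$ positive and $r'$ negative squares has $n_+\le r$ and $n_-\le r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
By Proposition \ref{prop:B}, the family of Proposition \ref{prop:Pl} gives the minimal model. This yields the signs, the number of species and the unitarity. Wave packets lie in $\mathcal D$ by Lemma \ref{lem:red}. On them $H$ acts as multiplication by $\sum u_j^2$, which is essentially self-adjoint. The operator $H$ on $\mathcal D$ is a symmetric extension of this restriction, so it has the same closure.
\end{proof}

\section{The KP case}\label{sec:KP}

For a polynomial $Q(v_1,\ldots,v_m)$, let $\sigma(Q)\in A_m$ be the sum of $ZQ$ over all permutations of the variables. This is the operator $\mathfrak P$ of \cite{KST} divided by the Vandermonde determinant. Conjecture 4 of \cite{KST} proposes $Q^{(1)}=1$ and
\begin{equation}\label{Q}
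\begin{split}
Q^{(m)}&=\frac{2\sqrt m\,(2\beta)^{1-m}}{m!\,(m-1)}\,\widetilde Q_m,\\
\widetilde Q_m&=\sum_{i<j}(-1)^{j-i}\binom{m-1}{j-i-1}(v_i-v_j)^{m-1}.
\end{split}
\end{equation}
An even factor of $P$ cancels in \eqref{S}, so we exclude such factors in the converse statement below.

\begin{theorem}\label{th:KP}
\begin{enumerate}
\item For $P=v^3+12\gamma v-4\beta^2$ with real $\gamma$ and real $\beta\ne0$, the minimal model is the KP model \eqref{GammaKP}, with $J_m=\sigma(Q^{(m)})$. Thus Conjectures 1--4 of \cite{KST} hold for all $M$.
\item Conversely, let $P$ have odd degree $d\ge3$ and no non-constant even factor. Suppose that it has a ghost-free realisation with at most one species of mass 2 and at most one of mass 3. Then $P$ is of the form given in {\rm(1)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Define $\pi_m\in A_m$ by $\pi_1=1$ and $m\pi_{m+1}=[v,\pi_m]$, where $v\in A_1$ and the commutator refers to $*$. In Appendix \ref{app:CS} we prove
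\begin{gather}
[\pi_a,\pi_b]=0,\qquad[p\pi_a,\pi_b]=b\,\pi_{a+b},\label{r1}\\
q\pi_m=-\gamma(m^3-m)\pi_m+2\beta^2\sum_{a+b=m}ab\,\pi_a*\pi_b,\label{r2}\\
\sigma(\widetilde Q_m)=(-1)^{m-1}\tfrac12\,m!\,(m-1)\,\pi_m .\label{r3}
\end{gather}
By \eqref{r3}, $J_m=\sqrt m\,(-2\beta)^{1-m}\pi_m$. With $a+b=m$, relations \eqref{r1} and \eqref{r2} give
\begin{gather*}
J^-_{ab}=0,\qquad\dot J^+_{ab}=\beta\sqrt{abm}\,J_m,\\
-qJ_m=\gamma(m^3-m)J_m+\beta\sum_{a+b=m}\sqrt{abm}\,J_{ab}.
\end{gather*}
This is \eqref{alg} for the couplings \eqref{GammaKP}. Consequently $G_m=J_m^\sharp\otimes J_m$, and $J_m\in K_m$. If $m$ were the least index with $J_m=0$, the last relation would contradict Lemma \ref{lem:K}(2). So the realisation is minimal.

(2) By Theorem \ref{th:all}(3), $G_2$ and $G_3$ are non-negative and of rank at most 1. By \eqref{G2}, the rank of $G_2$ is $(d-1)/2$. Hence $d=3$ and $g>0$. The polynomials $1,n,\tau$ are linearly independent, so \eqref{G3} gives $c_1\ge0$.

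Suppose $c_1>0$. The Bezoutian in \eqref{G3} must then vanish, that is, $\omega=2c_1\varphi$. Comparing coefficients,
\[
9c_3=10c_1c_2+4c_1^3,\qquad c_3(3c_2-4c_1^2)=4c_1c_2^2 .
\]
Eliminating $c_3$ gives $(c_2+4c_1^2)(3c_2+2c_1^2)=0$. In either case $9g=-c_1(c_2+4c_1^2)\le0$, a contradiction. So $c_1=0$ and $c_3=-g<0$.
\end{proof}

\section{Discussion}\label{sec:disc}

Within the class of contact models, and for the Ansatz \eqref{Phi}, the $S$-matrix polynomial determines the whole minimal theory: its species, its metric and its couplings. All of them can be computed from \eqref{rec} by linear algebra. Raising the degree of $P$ never requires higher derivatives or three-body forces, only more species. A generic cubic needs $1,1,3,10,40,\ldots$ species, and KP needs one of each mass. In the relativistic setting, Lechner \cite{Le} solved the corresponding inverse problem for regular scalar $S$-matrices without bound states by operator-algebraic methods, which do not provide a Hamiltonian density.

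Several questions are not settled here. Stable polynomials and KP polynomials satisfy the criterion for the absence of ghosts, but we have no explicit list of all polynomials that do. Theorem \ref{th:stable} does not cover polynomials with a zero in the right half-plane, KP among them, for which bound states must be added. We have not treated finite volume. Nor do we address Conjecture 5 of \cite{KST}, a sufficient condition for consistency that our proof does not use.

\appendix
\section{}\label{app:K}

We prove Lemma \ref{lem:K}. The method is to filter $A$ by growth as clusters of variables move apart. Such degree bounds were used by Jindal and Negu\c t \cite{JN} to describe BPS Lie algebras.

A \emph{monomial} is a product $F=(p^{k_1}J_1)*\cdots*(p^{k_n}J_n)$ with arbitrary $J_i\in K_{m_i}$. Its \emph{length} is $n$ and its \emph{order} is $D=n+\sum k_i$. Its \emph{symbol} is the same product in the free supercommutative algebra on $K[p]$, where mass $m$ has parity $(d-1)m$.

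\emph{Growth.} Divide the variables into $N\ge1$ consecutive clusters of sizes $M_1,\ldots,M_N$. Let $t$ be the vector equal to $t_i$ on the $i$-th cluster. For generic $w$ and $t_i$ put
\[
F_\lambda=F(w+\lambda t)\prod_{i<j}\bigl(\lambda(t_j-t_i)\bigr)^{-(d-1)M_iM_j}.
\]
This is a Laurent polynomial in $\lambda$. In a given term of the shuffle product, the clusters cut the variables of $J_i$ into $r_i$ non-empty pieces, and $\sum r_i\ge\max(N,n)$. A connected graph has at least $r_i-1$ edges between different pieces. By \eqref{slim} and $\zeta(v)\sim v^{d-1}$, the term contributes $O(\lambda^{D-\sum r_i})$ as $\lambda\to\infty$. Hence $F_\lambda=O(\lambda^{D-N})$.

The coefficient of $\lambda^{D-N}$ comes from the terms in which each cluster lies within one factor. In these terms every $\zeta$ joins different clusters and can be replaced with $v^{d-1}$. So the coefficient depends only on the symbol, and linearly. It is zero for $N<n$. For $N=n$ it equals
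\[
\sum_s\pm\prod_it_i^{k_{s(i)}}J_{s(i)}(w^{(i)}).
\]
Here $w^{(i)}$ is the $i$-th cluster of $w$, the permutations $s$ satisfy $m_{s(i)}=M_i$, and the signs are those of supercommutativity. These are the components of the symbol as a supersymmetric tensor. Taking for $N$ the least length present in a symbol, we obtain:

\medskip
\noindent$(*)$ \emph{If $F$ is a combination of monomials of order at most $D$, and its symbol of order $D$ is non-zero, then $F_\lambda$ has degree exactly $D-N$ for some division into $N\le D$ clusters.}
\medskip

\emph{A basis of $A$.} Choose a basis of $K$ consisting of homogeneous polynomials, and order the resulting basis of $K[p]$. By $(*)$, the ordered monomials with no repeated odd factor are linearly independent. We show that they span $A$. The product for $P$ differs from the product for $v^d$ by terms of lower degree. So it suffices to treat $P=v^d$, where $A$ is supercommutative, and to show that $K[p]$ generates $A$.

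Let $\mathcal I\subset\mathbb C[v_1,\ldots,v_m]$ be the ideal generated by the $\zeta_I$ with $0<|I|<m$. Take a product \eqref{slim}. Any difference $v_j-v_i$ is a signed sum of differences along edges of its graph. Multiplication by an edge difference raises one exponent. The result is again in $R_m$, or else the graph becomes disconnected and the result is in $\mathcal I$. Thus $R_m[p]+\mathcal I$ is an ideal, and it contains 1. Symmetrising, we get
\[
A_m=K_m[p]+\sum_{0<k<m}A_k*A_{m-k},
\]
as required. It follows that $(*)$ applies, with some $D\ge2$, to every $F\in A_m\setminus K_m$.

\begin{proof}[Proof of Lemma \ref{lem:K}]
(1) For $P=v^d$, the algebra $A$ is the cohomological Hall algebra of the $d$-loop quiver \cite{KoS}. We have shown that it is free supercommutative on $K[p]$. For such a presentation, comparison of Hilbert series gives $\dim K_m=\mathrm{DT}_m^{(d)}$ \cite[Sections 3 and 4]{Re}.

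(2) The element $F=J^-_{ab}$ has zero symbol of order 2. So $F_\lambda=O(\lambda^{1-N})$ for every division into clusters, and $F\in K$.

Suppose that $\sum x_{ab}\xi_{ab}\in K$. By $(*)$, its symbol of order 3, which is $2\sum x^-_{ab}\,J_a\cdot pJ_b$, must vanish. So $x^-=0$, and the terms $\dot J^-_{ab}$ cancel. The symbol of order 2 is then $\sum x^+_{ab}\,J_a\cdot J_b$, whence $x^+=0$.

(3) If $F\notin K_m$, apply $(*)$ with $D\ge2$. Translation invariance excludes $N=1$. So $(F/Z)(w+\lambda t)$ behaves like $\lambda^{D-N}$, with $D\ge N\ge2$ and a coefficient that is generically non-zero. Fix a generic imaginary $t$ and let $w$ range over a small ball around a generic imaginary point, both with zero sum of coordinates. Then $|F/Z|$ is bounded below on a half-infinite tube, and so is not square integrable.
\end{proof}

\section{}\label{app:CS}

We prove \eqref{r1}--\eqref{r3} through the Calogero--Sutherland system. Its connection with the cubic shuffle algebra is due to Schiffmann and Vasserot \cite{SV}; we derive the part that we use.

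The identities are polynomial in $\gamma$ and $\beta^2$. They are homogeneous if $v,\gamma,\beta^2$ are given the degrees $1,2,3$. It is therefore enough to take
\[
P=(v-1)(v+k)(v+1-k),\qquad0<k<1 ,
\]
since the dilations of these polynomials fill an open set of parameters. With $\kappa=k(1-k)$ we have $12\gamma=\kappa-1$ and $4\beta^2=\kappa$.

For $i=1,\ldots,n$ let $z_i=\re^{y_i}$, $\dd_i=\dd/\dd y_i$ and $V_{ij}=z_iz_j/(z_i-z_j)^2$. Put $\hat\pi_m=\sum z_i^m$ and
\[
L_2=\sum_i\frac{\dd_i^2}2+\kappa\sum_{i<j}V_{ij},\qquad L_3=\sum_i\Bigl(\frac{\dd_i^3}3-\frac{\dd_i}{12}\Bigr)+\kappa\sum_{i<j}V_{ij}(\dd_i+\dd_j).
\]
Let $\Omega_\lambda$ be the product of $\prod_{i<j}|\sinh\frac12(y_i-y_j)|^k$ and the Jack polynomial with parameter $1/k$, normalised to 1 at $z=(1,\ldots,1)$. Let $\ell_i=\lambda_i+k(n+1-2i)/2$. We use two classical facts \cite{OP}, \cite[Chapter VI]{Mac}. First, $\Omega_\lambda$ is an eigenfunction of $L_2$ and $L_3$, with the eigenvalues $\sum\ell_i^2/2$ and $\sum(\ell_i^3/3-\ell_i/12)$. Second, the Pieri rule holds:
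\[
\hat\pi_1\Omega_\lambda=\sum_i\prod_{j\ne i}\frac{\ell_i-\ell_j+k}{\ell_i-\ell_j}\;\Omega_{\lambda+\epsilon_i},
\]
where $\epsilon_i$ is the $i$-th unit vector.

\emph{Transfer to $A$.} Regard $\bigoplus_M\mathbb C[v_1,\ldots,v_M]$ as the tensor algebra of $\mathbb C[v]$. Then $\sigma$ is a homomorphism to $A$. Define a second homomorphism $\hat\sigma$, to operators on the span of the $\Omega_\lambda$, by $v^r\mapsto e_r=(\operatorname{ad}L_2)^r\hat\pi_1$.

Raising $\ell_i$ by 1 changes the two eigenvalues by $v$ and $v^2$, where $v=\ell_i+\frac12$. So $e_r$ acts by the Pieri rule with the extra weight $v^r$. It follows that $\hat\sigma$ turns multiplication by $\sum v_j$ and $\sum v_j^2$ into $\operatorname{ad}L_2$ and $\operatorname{ad}L_3$.

Let $Q$ depend on $M$ variables. Take $n=M$, and let the parts of $\lambda$ differ by at least 2. In the coefficient of $\Omega_{\lambda+(1,\ldots,1)}$ in $\hat\sigma(Q)\Omega_\lambda$, each index is raised once. If $j$ is raised before $i$, and $s=v_j-v_i$, this pair contributes
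\[
\frac{s+k}s\cdot\frac{s+1-k}{s+1}=\frac{\zeta(s)}{s^2-1}.
\]
The coefficient is therefore $\sigma(Q)(v)/\prod_{i<j}((v_i-v_j)^2-1)$ at $v_i=\ell_i+\frac12$. These points are Zariski dense. Hence $\hat\sigma(Q)=0$ for all $n$ implies $\sigma(Q)=0$, and it suffices to check the identities for operators.

\emph{Relations \eqref{r1} and \eqref{r2}.} We have
\[
X_m:=\frac1m[L_2,\hat\pi_m]=\sum_iz_i^m\Bigl(\dd_i+\frac m2\Bigr),\qquad[X_a,\hat\pi_b]=b\,\hat\pi_{a+b}.
\]
So $\pi_m$ corresponds to $\hat\pi_m$ and $p\pi_m$ to $X_m$, which proves \eqref{r1}. The element $q\pi_m$ corresponds to
\[
[L_3,\hat\pi_m]-[L_2,X_m]=\frac{m^3-m}{12}\hat\pi_m+\kappa\sum_{i<j}\Bigl(m(z_i^m+z_j^m)V_{ij}+(z_i^m-z_j^m)\frac{\dd V_{ij}}{\dd y_i}\Bigr).
\]
The summand equals
\[
\frac{\dd^2}{\dd y_i\,\dd y_j}\,\frac{z_i^{m+1}-z_j^{m+1}}{z_i-z_j}=\sum_{a+b=m}ab\,z_i^az_j^b .
\]
Since $\sum_{a+b=m}ab=(m^3-m)/6$, the total is
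\[
\frac{(1-\kappa)(m^3-m)}{12}\,\hat\pi_m+\frac\kappa2\sum_{a+b=m}ab\,\hat\pi_a\hat\pi_b ,
\]
which is \eqref{r2}.

\emph{Relation \eqref{r3}.} For commuting symbols,
\[
\sum_{i+l+j=m-2}(-1)^l\binom{m-1}l\,t_1^it_2^lt_3^j=\sum_{a+b=m-2}(t_1-t_2)^a(t_3-t_2)^b ,
\]
with all indices non-negative, because both sides equal $\bigl((t_1-t_2)^{m-1}-(t_3-t_2)^{m-1}\bigr)/(t_1-t_3)$. Let $t_1,t_2,t_3$ insert $e_0=\hat\pi_1$ before, between and after two operators $e_r,e_s$. Writing $\nabla=[\,\cdot\,,\hat\pi_1]$ and expanding $(v_i-v_j)^{m-1}$ in \eqref{Q}, we get
\[
\hat\sigma(\widetilde Q_m)=-\sum_{r+s=m-1}\ \sum_{a+b=m-2}(-1)^{s+a}\binom{m-1}r(\nabla^ae_r)(\nabla^be_s).
\]
The differential operator $e_r$ has the principal part $\sum z_i\dd_i^r$. Hence $\nabla^ae_r=0$ for $a>r$, and $\nabla^re_r=r!\,\hat\pi_{r+1}$. Moreover $\nabla^{r-1}e_r=r!\,X_r$. Indeed, both sides are first-order operators with the same principal part, and both change sign under transposition, being made of an odd number of commutators of symmetric operators.

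Only $(a,b)=(r,s-1)$ and $(r-1,s)$ contribute, and
\[
\hat\sigma(\widetilde Q_m)=(-1)^{m-1}(m-1)!\sum_{s=1}^{m-1}[X_s,\hat\pi_{m-s}]=(-1)^{m-1}\tfrac12\,m!\,(m-1)\,\hat\pi_m .
\]

\end{document}
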